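\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ricci}{\mathrm{Ric}}

\title[A maximum principle for Einstein metrics]{Cohomogeneity one Einstein metrics from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Chi's existence theorem for Einstein metrics on double disk bundles of two summands type. The proof applies the second derivative test to one function along a family of solutions, and all computations are done by hand. It also removes one of the conditions that define Chi's threshold.
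\end{abstract}
\maketitle
{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 53C25.

Keywords: Einstein metric, cohomogeneity one, maximum principle.}}

\section{Introduction}
The Einstein equation $\ricci(g)=\Lambda g$ reduces to a system of ODEs when $g$ is invariant under a group whose generic orbits are hypersurfaces. Page's metric on $\mathbb{CP}^2\sharp\overline{\mathbb{CP}}^2$ \cite{Page} arises in this way, as do its generalizations by B\'erard-Bergery \cite{BB} and Page--Pope \cite{PP}. In these examples the hypersurfaces are circle bundles and the ODEs can be integrated. For higher dimensional fibers one relies on qualitative arguments. B\"ohm \cite{Bohm} obtained Einstein metrics on low dimensional spheres, on products of spheres and on $\mathbb{HP}^2\sharp\overline{\mathbb{HP}}^2$. Chi treated $\mathbb{HP}^{m+1}\sharp\overline{\mathbb{HP}}^{m+1}$ in \cite{Chi24}, proved a general existence theorem in \cite{Chi}, and applied it to many sphere bundles in \cite{Chi26}. Obstructions are given in \cite{Bohm,Chi25}.

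The purpose of this paper is to give a simpler proof of the theorem of \cite{Chi}. Let $\mathsf K\subset\mathsf H\subset\mathsf G$ be compact Lie groups that define a sphere bundle
$$
\mathbb S^{d_1}=\mathsf H/\mathsf K\hookrightarrow \mathsf G/\mathsf K\rightarrow \mathsf G/\mathsf H=\mathcal Q^{d_2},
$$
and let $M$ be the double of the associated disk bundle. As in \cite{Chi}, we assume that $\mathsf G/\mathsf K$ is of \emph{two summands type}: the metrics obtained by scaling the fiber and the base have the Ricci curvature \eqref{eq:ricci} below. That formula involves only the \emph{structural triple} $(d_1,d_2,A)$, where $A$ measures the O'Neill tensor of the fibration. For $k\in[0,1]$ put
\begin{align}
\Pi(k)&=d_1(d_1-1)+2(d_1-1)(d_2-1)k+\tfrac{d_2}{d_1}\big((d_1-1)(d_2-2)-1\big)k^2,\label{eq:Pik}\\
F(k)&=\frac{d_2(d_2-1)^2}{d_1^2(2d_1+d_2k)}\cdot
\frac{d_2k\,\Pi(k)+2d_1(1-k)(d_1+d_2k)}{d_2\,\Pi(k)+2(1-k)(2d_1+d_2k)}.\label{eq:F}
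\end{align}

\begin{theorem}\label{thm:main}
Let $d_1,d_2\geq2$ and $\chi_{d_1,d_2}:=\min_{[0,1]}F$. Then
$$
0<\chi_{d_1,d_2}\leq F(0)=\frac{d_2(d_2-1)^2}{d_1^2(d_1d_2-d_2+4)}.
$$
If $\mathsf G/\mathsf K$ has structural triple $(d_1,d_2,A)$ with $0<A<\chi_{d_1,d_2}$, then $M$ carries a $\mathsf G$-invariant Einstein metric with $\Lambda>0$.
\end{theorem}

This is \cite[Theorem 1.1]{Chi}, with a constant at least as large as the one constructed there. Indeed, the numerator and denominator of the last fraction in \eqref{eq:F}, multiplied by $d_1$, expand to the polynomials $\beta_2$ and $\omega_0$ of \cite[Section 4]{Chi}. So $F$ is the function of the same name in that paper. The threshold there is $\min\{F(0),A_1,A_2\}$, where $A_1=\min_{[0,1]} F$ and $A_2$ is defined through a resultant. We do not need the condition $A<A_2$.

\begin{remark}
For $d_1\geq4$ we have $\chi_{d_1,d_2}=F(0)$; see Appendix~\ref{app:F}. Dropping $A_2$ also extends two families of Einstein manifolds from \cite{Chi26}; see Appendix~\ref{app:ex}.
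\end{remark}

Following B\"ohm \cite{Bohm} and Chi \cite{Chi24,Chi}, we shoot from a singular orbit and look for a totally geodesic principal orbit, across which the solution is reflected. Our test function $B$ and its level $\beta$ are taken from \cite{Chi}: they are the reciprocals of $S$ and $\sigma$ in that paper. Our $P$ and $\Omega$ correspond to $P$ and $\omega$ there.

The difference lies in how $B$ is used. In \cite{Chi}, one distinguished solution is confined to a region of phase space in which $S$ is monotone. This takes a further barrier function, a comparison between the roots of two families of quadratics, and a resultant computed with Maple. We do not prove any monotonicity. We only show that $B$ has no local maximum of height exactly $\beta$. If no solution reached a totally geodesic orbit, then the maximum of $B$ would vary continuously with the shooting parameter and would take the value $\beta$. This use of continuity is in the spirit of Serrin's sweeping principle for elliptic equations. The second simplification is algebraic: we derive the differential equation for $B$ in a form from which the required signs can be read off.

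Section~\ref{sec:eq} recalls the equations, and Section~\ref{sec:local} constructs the solutions near a singular orbit. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}. The appendices are not used in the proof.

\section{The cohomogeneity one Einstein equation}\label{sec:eq}
Write $n=d_1+d_2$ and $c=\frac{d_2}{2d_1}$. The background metric $b$ on $\mathsf G/\mathsf K$ is normalized so that the fibers are unit spheres and the base has Einstein constant $d_2-1$. The two summands condition says that the Ricci endomorphism of $g_t=f_1^2\,b|_{\mathfrak h/\mathfrak k}+f_2^2\,b|_{\mathfrak g/\mathfrak h}$ acts on the two summands by the scalars
\begin{equation}\label{eq:ricci}
r_1=U+cW,\qquad r_2=V-W,
\end{equation}
where
$$
U=\frac{d_1-1}{f_1^2},\qquad V=\frac{d_2-1}{f_2^2},\qquad W=\frac Ac\,\frac{f_1^2}{f_2^4}.
$$
Let $f_1,f_2$ depend on $t$, and denote the principal curvatures and the mean curvature of the orbits by
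$$
x=\dot f_1/f_1,\qquad y=\dot f_2/f_2,\qquad H=d_1x+d_2y.
$$
The metric $dt^2+g_t$ has Einstein constant $\Lambda$ if and only if \cite{Bohm,EW}
\begin{gather}
\dot x=-Hx+r_1-\Lambda,\qquad \dot y=-Hy+r_2-\Lambda,\label{eq:E}\\
\Gamma:=H^2-d_1x^2-d_2y^2=d_1r_1+d_2r_2-(n-1)\Lambda.\label{eq:C}
\end{gather}
These equations imply
\begin{equation}\label{eq:H}
\dot H=-d_1x^2-d_2y^2-\Lambda.
\end{equation}
We also note that
\begin{equation}\label{eq:UVW}
\dot U=-2xU,\qquad \dot V=-2yV,\qquad \dot W=2(x-2y)W.
\end{equation}
The metric extends smoothly over the singular orbit $\mathcal Q^{d_2}$ at $t=0$ if $f_1/t$ and $f_2$ are smooth functions of $t^2$ with $\dot f_1(0)=1$ and $f_2(0)>0$; see \cite{EW}.

\begin{remark}\label{rem:reflect}
The equations are invariant under $t\mapsto 2t_*-t$. Suppose that a solution closes smoothly at $t=0$ and has $x=y=0$ at some $t_*>0$. By uniqueness it continues to $[0,2t_*]$ with $f_i(2t_*-t)=f_i(t)$. It therefore defines a smooth Einstein metric on $M$.
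\end{remark}

\section{Local Analysis}\label{sec:local}
We normalize $f_2(0)=1$ and use $s=\ddot f_2(0)$ as the shooting parameter. The local solutions are well known \cite{Bohm,EW}. We include a proof because we need their dependence on $s$ up to $t=0$.

\begin{proposition}\label{prop:local}
There are solutions $\gamma_s$, $s\in\mathbb R$, of \eqref{eq:E}--\eqref{eq:C} with $\Lambda=d_2-1-(d_1+1)s$ and
$$
f_1=t\,a(t^2,s),\qquad f_2=1+t^2\phi(t^2,s),
$$
where $a$ and $\phi$ are smooth near $\{0\}\times\mathbb R$, $a(0,s)=1$ and $\phi(0,s)=s/2$.
\end{proposition}
\begin{proof}
Put $\tau=t^2$, $f_1=ta$, $\dot f_1=\alpha$, $f_2=1+\tau\phi$ and $\dot f_2=t\psi$. With a prime denoting $t\frac{d}{dt}$, equations \eqref{eq:E} become the autonomous system
\begin{gather*}
\tau'=2\tau,\qquad \alpha'=(d_1-1)\frac{1-\alpha^2}{a}+O(\tau),\qquad a'=\alpha-a,\\
\psi'=(d_1+1)s-\Big(1+d_1\frac\alpha a\Big)\psi+O(\tau),\qquad \phi'=\psi-2\phi.
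\end{gather*}
Each $O(\tau)$ is $\tau$ times a smooth function of the five variables and $s$. At the critical point $(\tau,\alpha,a,\psi,\phi)=(0,1,1,s,s/2)$ the linearization is triangular, with diagonal entries $2$, $-2(d_1-1)$, $-1$, $-(d_1+1)$, $-2$. By the unstable manifold theorem, the unstable manifold is a smooth curve that depends smoothly on $s$ and is transverse to $\{\tau=0\}$. Writing it as a graph over $\tau$ gives a solution of \eqref{eq:E} of the stated form.

Let $C$ be the difference of the two sides of \eqref{eq:C}. By \eqref{eq:UVW} we have $d_1\dot r_1+d_2\dot r_2=-2(d_1xr_1+d_2yr_2)$, and then \eqref{eq:E} gives $\dot C=-2HC$. Thus $f_1^{2d_1}f_2^{2d_2}C$ is constant. Since $C=O(t^{-2})$ as $t\to0$, the constant is zero.
\end{proof}

We extend each $\gamma_s$ to its maximal interval of existence. The functions $f_1/t$, $f_2$, $tx$ and $y/t$ are smooth in $(t,s)$ and even in $t$. Their values at $t=0$ are $1$, $1$, $1$ and $s$.

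\section{Global Analysis}\label{sec:global}
We follow the curve $(x,y)$ while it lies in the sector
$$
\mathcal K=\{0\leq y\leq x\}\setminus\{(0,0)\}.
$$
Define the linear forms
$$
u=x-y,\qquad w=x+cy,\qquad h=x+2cy=H/d_1,\qquad \ell=(d_1-1)h-y.
$$
From now on $\Pi$ stands for the quadratic form $x^2\,\Pi(y/x)$ given by \eqref{eq:Pik}. Comparing the coefficients of $x^2$, $xy$ and $y^2$ gives three expressions for it:
\begin{equation}\label{eq:Pi}
\begin{split}
\Pi&=\Gamma-2(n-1)yw\\
&=\ell(H-y)+uy\\
&=(d_1-1)hH-2y\big(\ell+(1+c)y\big).
\end{split}
\end{equation}
In this notation \eqref{eq:F} reads
\begin{equation}\label{eq:Fhom}
F(y/x)=\frac{c(d_2-1)^2}{d_1^2}\cdot\frac{cy\Pi+uxH}{w(c\Pi+2uw)}.
\end{equation}
Since $d_1,d_2\geq2$, the form $\ell=(d_1-1)x+\big(\frac{d_1-1}{d_1}d_2-1\big)y$ is positive on $\mathcal K$. Hence so is $\Pi$, by the second line of \eqref{eq:Pi}. On $\mathcal K$ the forms $u$ and $y$ are non-negative and do not vanish together, so $F$ is continuous and positive on $[0,1]$. This proves the first assertion of Theorem~\ref{thm:main}.

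For the rest of the section assume $0<A<\chi_{d_1,d_2}$, and define
\begin{equation}\label{eq:B}
B=\frac{f_2^2}{f_1^2}\,\frac yw,\qquad \beta=\frac{d_1A}{c(d_2-1)}.
\end{equation}
Along $\gamma_s$, the function $B$ is smooth in $(t,s)$ wherever $tw>0$, which includes $t=0$. It is even in $t$, and $B(0)=s$.

\begin{proposition}\label{prop:identity}
Let $P=(f_1w/f_2)^2\dot B$. Wherever $w$ and $\Pi$ are positive,
\begin{equation}\label{eq:main}
\dot P+\mu P=\frac{2(f_1w)^2}{f_2^4}\,\frac{\Omega(x,y,B)}{w\Pi},
\end{equation}
where $\mu=3H-2\ell-4(n-1)yw\ell/\Pi$ and
\begin{align*}
\Omega(x,y,B)={}&-(d_1-1)B^2w(c\Pi+2uw)+(d_2-1)B\big(cy\Pi+2(d_1-1)uhw\big)\\
&-\frac Ac\big(cy\Pi+(d_1-1)uhH\big).
\end{align*}
\end{proposition}
\begin{proof}
Put $R=r_1-r_2=U-V+(1+c)W$ and $N=x\dot y-y\dot x$. The derivative of $y/w$ is $N/w^2$, so
$$
P=N-2uyw.
$$
By \eqref{eq:E}, \eqref{eq:UVW} and the identity $(1+c)xy+(x-2y)w=uh$,
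$$
\dot N+HN=x\dot r_2-y\dot r_1=2xy(U-V)-2(x-2y)wW=2xyR-2uhW.
$$
Next, $\dot u=R-Hu$, $u\dot y=y\dot u+N$ and $u\dot w=w\dot u+(1+c)N$. Since $w+(1+c)y=H-\ell$, it follows that
$$
\tfrac{d}{dt}(uyw)=3yw(R-Hu)+(H-\ell)N.
$$
The last three displays combine to
\begin{equation}\label{eq:step1}
\dot P+(3H-2\ell)P=4yw(u\ell-R)-2(cy^2R+uhW).
\end{equation}

We now eliminate $u\ell-R$ by the conservation law. Equation \eqref{eq:E} gives $N=u(r_2-\Lambda)-yR$, and \eqref{eq:C} gives $(n-1)(r_2-\Lambda)=\Gamma-r_2-d_1R$. By the first line of \eqref{eq:Pi},
$$
(n-1)P=u(\Pi-r_2)-(H-y)R.
$$
Multiplying by $\ell$ and using the second line of \eqref{eq:Pi}, we get
$$
\Pi(u\ell-R)=(n-1)\ell P+u(\ell r_2-yR).
$$
Thus \eqref{eq:step1} becomes
$$
\tfrac12\Pi(\dot P+\mu P)=2uyw(\ell r_2-yR)-\Pi(cy^2R+uhW).
$$
The right side is linear in $U,V,W$. The coefficient of $U$ is $-y^2(c\Pi+2uw)$, and that of $V$ is $y\big(cy\Pi+2(d_1-1)uhw\big)$. The coefficient of $W$ is
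$$
-2uyw\big(\ell+(1+c)y\big)-\Pi\big(c(1+c)y^2+uh\big)=-w\big(cy\Pi+(d_1-1)uhH\big),
$$
by the third line of \eqref{eq:Pi} and the identity $c(1+c)y^2+uh=w(u+cy)$. Finally, the definition of $B$ gives
$$
(y^2U,\ yV,\ wW)=\frac{f_1^2w}{f_2^4}\Big((d_1-1)B^2w,\ (d_2-1)B,\ \frac Ac\Big),
$$
and \eqref{eq:main} follows.
\end{proof}

\begin{proposition}\label{prop:sign}
Suppose that $\dot B(t_0)=0$ along some $\gamma_s$, where either $t_0=0$ or $(x,y)(t_0)\in\mathcal K$.
\begin{enumerate}
\item If $B(t_0)=0$, then $\ddot B(t_0)<0$.
\item If $B(t_0)=\beta$, then $\ddot B(t_0)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly $\Omega(x,y,0)<0$ on $\mathcal K$. From $A/c=(d_2-1)\beta/d_1$, the identity $2w-h=x$ and \eqref{eq:Fhom}, we obtain
\begin{align*}
\Omega(x,y,\beta)&=(d_1-1)\beta\Big(\frac{d_2-1}{d_1}(cy\Pi+uxH)-\beta w(c\Pi+2uw)\Big)\\
&=(d_1-1)\beta^2w(c\Pi+2uw)\Big(\frac{F(y/x)}{A}-1\Big),
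\end{align*}
which is positive on $\mathcal K$.

If $t_0>0$, then $P(t_0)=0$, so $\ddot B(t_0)$ has the sign of $\Omega$ by \eqref{eq:main}. For $t_0=0$, let $t\to0$ in \eqref{eq:main}. The function $f_1w$ is smooth with value $1$ at $t=0$, so $\dot P$ and $P/t$ both tend to $\ddot B(0)$. Moreover $(tx,ty)\to(1,0)$, whence $t\mu\to d_1+2$. As $\Omega/(w\Pi)$ is homogeneous of degree zero in $(x,y)$, the limit is
$$
(d_1+3)\ddot B(0)=\frac{2\,\Omega(1,0,B(0))}{d_1(d_1-1)}.
$$
Since $(1,0)\in\mathcal K$, both claims hold at $t_0=0$ as well.
\end{proof}

The inequality $A<F(0)$ gives $\beta<\frac{2(d_2-1)}{(d_1-1)d_2+4}\leq\frac{d_2-1}{d_1+1}$. Hence each $\gamma_s$ with $s\in(0,\beta]$ has $\Lambda>0$. It also satisfies $0<y<x$ for small $t>0$, locally uniformly in $s$, because $tx\to1$ and $y/t\to s$.

\begin{proposition}\label{prop:exit}
For each $s\in(0,\beta]$, there is a first time $t_s>0$ in the domain of $\gamma_s$ at which $y=0$ or $x=y$. Unless $x=y=0$ at $t_s$, the curve $(x,y)$ crosses the corresponding side of $\mathcal K$ transversely.
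\end{proposition}
\begin{proof}
As long as $0<y<x$, the function $H$ is positive and $\dot H\leq-\Lambda$ by \eqref{eq:H}. So this lasts only for a finite time. Away from $t=0$, the functions $x,y\in(0,H)$ are bounded during that time, and hence so are $\log f_1$ and $\log f_2$. The solution therefore continues further, and $t_s$ exists.

Suppose that $x>0$ and $y=\dot y=0$ at $t_s$. Then $B=\dot B=0$ there, and Proposition~\ref{prop:sign}(1) makes $B$ negative just before $t_s$. This contradicts $0<y<x$.

Suppose that $u=\dot u=0$ at $t_s$. The function $\rho=\log(f_1/f_2)$ has $\dot\rho=u$ and solves
$$
\ddot\rho+H\dot\rho=f_2^{-2}\,G(\rho),
$$
where $G=f_2^2(r_1-r_2)$ is a smooth function of $\rho$ alone. Thus $G(\rho(t_s))=0$. Regard $H$ and $f_2$ as given functions of $t$. The constant $\rho(t_s)$ then solves the same equation with the same data at $t_s$. So $u\equiv0$, which is again a contradiction.
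\end{proof}

\begin{lemma}\label{lem:shoot}
There is an $s\in(0,\beta]$ such that $x=y=0$ at $t_s$.
\end{lemma}
\begin{proof}
Suppose not. By Proposition~\ref{prop:exit}, every exit from $\mathcal K$ is transverse. Hence $t_s$ is continuous on $(0,\beta]$, and the side of exit is locally constant in $s$, thus constant. Since $tw>0$ on $[0,t_s]$, the function
$$
B_{\max}(s)=\max_{[0,t_s]}B
$$
is also continuous on $(0,\beta]$.

Along $\gamma_0$ we have $B(0)=\dot B(0)=0$, so $\ddot B(0)<0$ by Proposition~\ref{prop:sign}(1). Choose $\varepsilon>0$ such that, along $\gamma_0$,
$$
B(\varepsilon)<0,\qquad\text{and}\qquad tu>0,\quad tw>0,\quad B<\beta\quad\text{on }[0,\varepsilon].
$$
These inequalities persist for small $s>0$. For such $s$ they give $t_s<\varepsilon$, $y(t_s)=0$ and $B_{\max}(s)<\beta$. The side of exit is therefore $\{y=0\}$, and $B(t_s)=0$ for all $s\in(0,\beta]$.

On the other hand $B_{\max}(\beta)\geq\beta$, because $B(0)=s$. So $B_{\max}(s)=\beta$ for some $s\in(0,\beta]$. This maximum is attained at a time $t_0\in[0,t_s)$. We have $\dot B(t_0)=0$ and $\ddot B(t_0)\leq0$, also when $t_0=0$, since $B$ is even. This contradicts Proposition~\ref{prop:sign}(2).
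\end{proof}

By Remark~\ref{rem:reflect}, the solution given by Lemma~\ref{lem:shoot} defines an Einstein metric on $M$ with $\Lambda>0$. This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Estimates of the rational function $F$}\label{app:F}
\begin{proposition}\label{prop:F}
Let $d_2\geq2$. Then $\chi_{d_1,d_2}=F(0)$ if $d_1\geq4$. Moreover $\chi_{d_1,d_2}\geq\frac{12}{13}F(0)$ if $d_1=3$, and $\chi_{d_1,d_2}\geq\frac35F(0)$ if $d_1=2$.
\end{proposition}
\begin{proof}
Evaluate the forms of Section~\ref{sec:global} at $(x,y)=(1,k)$, and put $D=(d_1-1)d_2+4$. By \eqref{eq:Fhom},
$$
\frac{F(k)}{F(0)}-1=\frac{c\Pi(Dk-2d_1w)+u(DH-4d_1w^2)}{2d_1w(c\Pi+2uw)}.
$$
Substituting
\begin{align*}
Dk-2d_1w&=(d_1-2)(d_2-2)k-2d_1u,\\
DH-4d_1w^2&=d_2\Pi-2c(d_1-1)(d_2-2)kH,
\end{align*}
we find
$$
\frac{F(k)}{F(0)}-1=\frac{(d_2-2)k}{2d_1+d_2k}\cdot\frac{c\Pi}{c\Pi+2uw}\cdot\Big(d_1-2-\frac{2(d_1-1)uH}{\Pi}\Big).
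$$
Let $z=(d_2-2)k/d_1\geq0$. The first factor lies in $[0,\frac z{2+z}]$ and the second in $(0,1]$. Since $\ell\geq(d_1-1)(1+z)$ and $H-k\geq uH$, the second line of \eqref{eq:Pi} shows that the third factor is at least $d_1-2-\frac2{1+z}$. For $d_1\geq4$ this gives $F\geq F(0)$. For $d_1=3$ and $d_1=2$ the claims follow, respectively, from
$$
\frac{z(1-z)}{(1+z)(2+z)}\leq\frac1{13},\qquad \frac{2z}{(1+z)(2+z)}\leq\frac25.
$$
These are equivalent to $7z^2-5z+1\geq0$ and $z^2-2z+2\geq0$, which hold for all $z$.
\end{proof}

\section{Examples}\label{app:ex}
The structural triples below are computed in \cite[Section 4.3]{Chi26}. That paper also notes that $A<\min F$ in the ranges given here. Its shorter ranges of existence come from the additional condition $A<A_2$.

\begin{example}
The principal orbit $Sp(m+2)/[Sp(m)\times Sp(1)\times Sp(1)]$ gives an $\mathbb S^5$-bundle $M$ over $\mathrm{Gr}_2(\mathbb H^{m+2})$, with
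$$
(d_1,d_2,A)=\Big(4,\,8m,\,\frac{m(8m-1)^2}{2(m+3)^2}\Big),\qquad \frac A{F(0)}=\frac{24m+4}{(m+3)^2}.
$$
The ratio is less than $1$ for $m\geq18$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:F}, $M$ carries an Einstein metric for all $m\geq18$. The range in \cite[Theorem 4.3]{Chi26} is $m\geq27$.
\end{example}

\begin{example}
The principal orbit $Sp(m+1)^2/[Sp(m)\times\triangle Sp(1)\times Sp(m)]$ gives an $\mathbb S^4$-bundle $M$ over $\mathbb{HP}^m\times\mathbb{HP}^m$, with
$$
(d_1,d_2,A)=\Big(3,\,8m,\,\frac{m(8m-1)^2}{2(m+2)^2}\Big),\qquad \frac A{F(0)}=\frac{9(4m+1)}{4(m+2)^2}.
$$
For $m\geq6$ the ratio is at most $\frac{225}{256}<\frac{12}{13}$, so $M$ carries an Einstein metric. The range in \cite[Theorem 4.4]{Chi26} is $m\geq10$.
\end{example}

\end{document}
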